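\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\TFNP}{\mathsf{TFNP}}
\newcommand{\PPT}{\mathsf{PPT}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\eps}{\epsilon}

\title{\emph{Is it Easy to Prove that $\TFNP$ is Hard in Pessiland?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Pass and Venkitasubramaniam showed that an almost-everywhere hard-on-average language in $\NP$ yields at least one of the following:
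\begin{itemize}
\item a one-way function;
\item a hard-on-average problem in $\TFNP$.
\end{itemize}
As a consequence, proofs remain hard to find when the sampled statements are guaranteed to be true. Their argument goes through a round-collapse theorem for interactive protocols. We give a short direct proof whose only outside tools are Hoeffding's inequality and Yao's amplification of weak one-way functions. The total problem fits in one line:
\begin{quote}
\emph{Given many random tapes for the sampler, find a single shift that makes a constant fraction of the resulting statements true, and prove those statements.}
\end{quote}
We prove the consequence for true statements from any constant error rate $\delta>0$. We prove the dichotomy from any $\delta>1/3$, which covers the hypothesis of their main theorem as stated in their introduction. Their formal version allows smaller $\delta$, and follows from ours by the same preliminary amplification step that they use. An appendix shows that this step does not relativize.
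\end{abstract}

\section{Introduction}

Average-case hardness in $\NP$ can be pictured as a game \cite{Gur89,Imp95}. An efficient Challenger samples a statement, and an efficient Solver tries to prove it. The Challenger may have no idea whether its statement is true, so a Solver who fails may have been set an impossible task. A search problem whose sampler never outputs a false statement is called \emph{promise-true}.
\begin{quote}
\emph{If $\NP$ is hard on average, must some promise-true problem be hard as well?}
\end{quote}
Two kinds of guarantee come to mind:
\begin{itemize}
\item[(a)] the Challenger generates a witness along with the statement, in which case hardness amounts to a one-way function;
\item[(b)] every statement has a witness, in which case the problem lies in $\TFNP$ \cite{MP91}.
\end{itemize}
To our knowledge, neither kind of hardness is known to follow from average-case hardness of $\NP$. Hub\'a\v{c}ek, Naor and Yogev \cite{HNY17} obtain (b) with a non-uniform verifier, or under a derandomization assumption. Restricted black-box constructions cannot derive (b) even from (a) \cite{HKKS20,FGHMY24}. Pass and Venkitasubramaniam \cite{PV20} nevertheless answered the question, by showing that one of the two must hold.

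\begin{thm}[\cite{PV20}, informally stated]\label{thm:i1}
If some language in $\NP$ is almost-everywhere hard on average, then some promise-true $\NP$ search problem is hard on average.
\end{thm}

\begin{thm}[\cite{PV20}, informally stated]\label{thm:i2}
If some language in $\NP$ is almost-everywhere hard on average, then one-way functions exist or some problem in $\TFNP$ is hard on average.
\end{thm}

The proof in \cite{PV20} has several layers. It moves to the uniform distribution \cite{IL90,BCGL92}, amplifies hardness \cite{Tre05}, and applies a Chernoff-type parallel-repetition theorem. It then adds a round to obtain perfect completeness \cite{FGMSZ89} and removes the round again by the Babai--Moran transformation \cite{BM88}. This last step is analyzed by a hybrid argument that uses distributional inverters \cite{IL89} and a lemma of Raz \cite{Raz98}. We replace these layers with one averaging argument (Lemma~\ref{lem:total}) and one union bound (Lemma~\ref{lem:main}).

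\subsection{The Strength of the Hypothesis}

Let $\delta$ be the error that every efficient algorithm must make on all large input lengths. The introduction of \cite{PV20} states the two theorems for languages where $\delta$ can be any constant below $1/2$, and the proof there works with $\delta=3/8$. We prove Theorem~\ref{thm:i1} for every $\delta>0$ and Theorem~\ref{thm:i2} for every $\delta>1/3$, with an arbitrary sampler and no preprocessing. For every $\delta>0$ we also prove Theorem~\ref{thm:i2} with infinitely-often one-way functions.

The formal version of Theorem~\ref{thm:i2} in \cite{PV20} allows any $\delta>0$ and concludes with standard one-way functions. Its proof begins by amplifying $\delta$ to $3/8$. That same step extends our theorem to the formal version, so nothing is lost. We do not prove the step, however, and Section~\ref{sec:var} explains why we keep it apart from our other results.

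\subsection{Proof Overview for Lemma \ref{lem:main}}

Write $\cD(r)$ for the statement sampled with coins $r\in\bit^m$, and suppose at least a $\theta$ fraction of these statements are true. Given $r_1,\ldots,r_k$ with $k\gg m$, we ask for a shift $s\in\bit^m$ and witnesses for $\theta k$ of the statements $\cD(r_i\oplus s)$. A random shift makes at least $\theta k$ of them true in expectation, so a solution always exists.

Suppose an efficient $A$ solves this problem. Then $A$ generates statements together with witnesses, which is guarantee (a). We only have to check that these statements are still hard. The reason is that $A$ has just $m$ bits of influence over $k$ statements. For a fixed test, with high probability \emph{no} shift noticeably raises the fraction of the $k$ statements that pass it. We take the test to be ``the inverter succeeds''. An inverter that works on the statements proved by $A$ therefore works on almost a $\theta$ fraction of fresh statements. If $\theta$ is close enough to the fraction of true statements, this decides the language too well.

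\paragraph{Where the ideas come from.}
Random shifts go back to Lautemann \cite{Lau83}, and are used for perfect completeness and totality in \cite{FGMSZ89,HNY17}. Testing one short message against many challenges is the idea of Babai and Moran \cite{BM88}. Asking for witnesses for the expected fraction of many instances appears in \cite{FF93} and in \cite{PV20}. Most importantly, it was Pass and Venkitasubramaniam who thought of inverting a function that runs the attacker and outputs a random coordinate.

We make three changes. First, a single shift with a threshold is already total, so no protocol is needed. Second, our function outputs the statement itself, so any preimage certifies it and the sampler can be arbitrary. Third, we compare two distributions on only one test, so Hoeffding's inequality and an ordinary inverter suffice.

\section{Preliminaries}

$\PPT$ stands for probabilistic polynomial time. An $\NP$ search problem is a polynomially bounded relation decidable in polynomial time. It belongs to $\TFNP$ if every string has a solution. We use Hoeffding's inequality \cite{Hoe63}: the average of $k$ independent $[0,1]$-valued random variables exceeds its mean by more than $\eta$ with probability at most $e^{-2\eta^2k}$.

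\subsection{One-way Functions}

A polynomial-time function is \emph{one-way} (a OWF) if every $\PPT$ algorithm, given $1^n$ and the image of a uniform $n$-bit string, finds a preimage with negligible probability. It is \emph{infinitely-often one-way} (an ioOWF) if the negligible bound is only required for infinitely many $n$.

\begin{lem}[Yao \cite{Yao82}; see {\cite[Theorem 2.3.2]{Gol01}}]\label{lem:yao}
Let $f_n:\bit^{\ell(n)}\to\bit^*$ be a family of functions computable in time $\poly(n)$, let $q$ be a polynomial, and let $I\subseteq\mathbb{N}$. Suppose that for every $\PPT$ $\Inv$ and all sufficiently large $n\in I$, $\Inv(1^n,f_n(u))$ fails to output a preimage with probability at least $1/q(n)$, where $u$ is uniform. If $I$ is infinite, then ioOWFs exist. If $I$ contains all sufficiently large $n$, then OWFs exist.\footnote{The textbook reduction keeps $n$ fixed, so it applies to any $I$. It turns an algorithm inverting the $nq(n)$-fold direct product $g_n$ of $f_n$ with inverse-polynomial probability into an inverter for $f_n$ that fails with probability below $1/q(n)$. To cover all input lengths, let $P$ be an increasing polynomial bounding the input length of $g_n$, and apply $g_n$ to a prefix of each input of length $N\in[P(n),P(n+1))$. An attacker for some such $N$ gives an attacker for $g_n$, since one can try every $N$.}
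\end{lem}

\subsection{Average-Case Complexity}

\begin{dfn}[\cite{PV20}]
A \emph{distributional $\NP$ problem} is a pair $(L,\cD)$ with $L\in\NP$ and $\cD$ a $\PPT$ sampler. It is \emph{almost-everywhere $\delta$-hard-on-average} ($\delta$-aeHOA) if every $\PPT$ $B$ satisfies, for all sufficiently large $n$,
\[\Pr[x\leftarrow\cD(1^n): B(1^n,x)\neq L(x)]\geq\delta .\]
\end{dfn}

Write $\mu_n=\Pr[\cD(1^n)\in L]$. Taking $B$ to be each of the two constant algorithms shows that a $\delta$-aeHOA problem satisfies
\begin{equation}\label{eq:density}
\delta\leq\mu_n\leq1-\delta\qquad\text{for all sufficiently large }n.
\end{equation}

\begin{dfn}
Let $\cR$ be an $\NP$ search problem and $\cD$ a $\PPT$ sampler. The pair is \emph{promise-true} if every output of $\cD$ has a solution. Such a pair is \emph{hard} if there are no $\PPT$ $A$ and polynomial $p$ such that $A(1^n,x)$ solves $x\leftarrow\cD(1^n)$ with probability at least $1/p(n)$ for all sufficiently large $n$. It is \emph{almost-everywhere hard} if no $A$ and $p$ achieve this even for infinitely many $n$.
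\end{dfn}

These notions imply the notions SearchHOA and aeSearchHOA of \cite{PV20}, which only exclude success probability close to $1$.

\section{The Shift Problem}\label{sec:shift}

Fix a distributional $\NP$ problem $(L,\cD)$ and a witness relation for $L$. Let $m=m(n)\geq n$ be a polynomial bounding the number of coins used by $\cD(1^n)$, and write $\cD(r)$ for its output on coins $r\in\bit^m$. Let $k$ be the least power of two with $k\geq n^2m$. Fix a rational $\theta>0$ and an integer $n_0$ such that $\mu_n\geq\theta$ for all $n\geq n_0$.

\begin{dfn}[$\Shift_\theta$]
An instance is $(1^n,\vec r)$, where $n\geq n_0$ and $\vec r=(r_1,\ldots,r_k)\in(\bit^m)^k$. A solution is a shift $s\in\bit^m$ and strings $w_1,\ldots,w_k$, each within the length bound for witnesses, such that
\[ w_i\text{ is a witness for }\cD(r_i\oplus s)\in L\qquad\text{for at least $\theta k$ indices $i$.}\]
Any other input has the empty string as its solution. The sampler chooses $\vec r$ uniformly.
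\end{dfn}

\subsection{Totality}

\begin{lem}\label{lem:total}
$\Shift_\theta\in\TFNP$.
\end{lem}
\begin{proof}
Solutions have polynomial length and can be checked in polynomial time. Fix any $\vec r$ and choose $s$ uniformly. Each $r_i\oplus s$ is uniform, so the expected number of $i$ with $\cD(r_i\oplus s)\in L$ is $\mu_nk\geq\theta k$. Some $s$ attains at least the expectation.
\end{proof}

\subsection{From a Solver to a One-way Function}

Given a $\PPT$ algorithm $A$, define $f_n(\vec r,\rho,i)$, for $i\in[k]$, as follows. Run $A$ on $(1^n,\vec r)$ with coins $\rho$. If it returns a solution $(s,w_1,\ldots,w_k)$ and $w_i$ is a witness for $\cD(r_i\oplus s)$, output $\cD(r_i\oplus s)$. Otherwise output a special symbol $\bot$. The family $f_n$ is computable in polynomial time, and \emph{every output other than $\bot$ belongs to $L$}.

\begin{lem}\label{lem:main}
Suppose $(L,\cD)$ is $\delta$-aeHOA. Let $\gamma<\delta$ be a constant and $p$ a polynomial. Let $I$ be the set of $n$ such that $\mu_n\leq\theta+\gamma$ and $A$ solves $\Shift_\theta$ with probability at least $1/p(n)$. Then for all sufficiently large $n\in I$, any given $\PPT$ $\Inv$ fails to invert $f_n$ with probability at least $1/(np(n))$.
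\end{lem}

\begin{proof}
Suppose $\Inv$ fails with probability less than $1/(np(n))$ for infinitely many $n\in I$, and fix a large such $n$. Let $B(1^n,x)$ accept exactly when $\Inv(1^n,x)$ returns a preimage of $x$ under $f_n$. Put
\[\varphi(r)=\Pr[B\text{ accepts }\cD(r)],\qquad\beta=\mathbb{E}_r[\varphi(r)].\]
Since $B$ accepts only members of $L$, its error on $\cD(1^n)$ is exactly $\mu_n-\beta$. We show that $\beta$ is nearly $\theta$ or more.

Call $\vec r$ \emph{bad} if some $s\in\bit^m$ has $\frac1k\sum_{i}\varphi(r_i\oplus s)>\beta+\frac1n$. For fixed $s$, the terms $\varphi(r_i\oplus s)$ are independent, lie in $[0,1]$, and have mean $\beta$. By Hoeffding's inequality and a union bound over $s$,
\[\Pr[\vec r\text{ is bad}]\leq2^m e^{-2k/n^2}\leq 2^me^{-2m}\leq2^{-n}.\]

Let $\eps\geq1/p(n)$ be the success probability of $A$. Choose $u=(\vec r,\rho,i)$ uniformly, and let $E$ be the event that $f_n(u)\neq\bot$ and $\Inv$ finds a preimage of $f_n(u)$. We bound $\Pr[E]$ in two ways.
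\begin{itemize}
\item A solution contains at least $\theta k$ witnesses, so $\Pr[f_n(u)\neq\bot]\geq\eps\theta$. The inverter fails with probability less than $1/(np(n))\leq\eps/n$. Hence $\Pr[E]\geq\eps(\theta-\frac1n)$.
\item Condition on $(\vec r,\rho)$. If $A$ fails, then $E$ cannot occur. If $A$ returns a solution with shift $s$, then $E$ has probability at most $\frac1k\sum_i\varphi(r_i\oplus s)$, which is at most $\beta+\frac1n$ unless $\vec r$ is bad. Hence $\Pr[E]\leq\eps(\beta+\frac1n)+2^{-n}$.
\end{itemize}
Comparing the two bounds and dividing by $\eps$ gives $\beta\geq\theta-\frac2n-p(n)2^{-n}$. So for infinitely many $n$ the error of $B$ is
\[\mu_n-\beta\leq\gamma+\tfrac2n+p(n)2^{-n}<\delta,\]
contradicting the assumption that $(L,\cD)$ is $\delta$-aeHOA.
\end{proof}

\section{Proving Theorems \ref{thm:i1} and \ref{thm:i2}}

It remains only to choose $\theta$ and $\gamma$.

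\subsection{Promise-true Distributional Problems}

\begin{thm}\label{thm:weak}
Suppose some distributional $\NP$ problem is $\delta$-aeHOA for some $\delta>0$. Then ioOWFs exist, or some problem in $\TFNP$ is hard.
\end{thm}
\begin{proof}
Let $\mu=\liminf\mu_n$, which is at least $\delta$ by \eqref{eq:density}. Choose a rational $\theta$ with $\mu-\delta/2<\theta<\mu$, and let $\gamma=\delta/2$. Then $\mu_n\geq\theta$ for all large $n$, so $\Shift_\theta\in\TFNP$. Also $\mu_n\leq\theta+\gamma$ for infinitely many $n$. If $\Shift_\theta$ is not hard, then for some $A$ and $p$ the set $I$ of Lemma~\ref{lem:main} is infinite, and Lemma~\ref{lem:yao} gives an ioOWF.
\end{proof}

\begin{corr}[Theorem~\ref{thm:i1}]
Suppose some distributional $\NP$ problem is $\delta$-aeHOA for some $\delta>0$. Then some promise-true $\NP$ search problem is hard.
\end{corr}
\begin{proof}
A problem in $\TFNP$ is promise-true under any sampler. An ioOWF $f$ also gives a hard promise-true problem: sample $(1^n,f(u))$ for uniform $u\in\bit^n$, and ask for an $n$-bit preimage. Now apply Theorem~\ref{thm:weak}.
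\end{proof}

\subsection{$\TFNP$ is Hard in Pessiland}

\begin{thm}[Theorem~\ref{thm:i2}]\label{thm:main}
Suppose some distributional $\NP$ problem is $\delta$-aeHOA for some $\delta>1/3$. Then there is a problem $\cR\in\TFNP$, with uniformly sampled instances, for which both of the following hold:
\begin{enumerate}
\item OWFs exist, or $\cR$ is hard.
\item ioOWFs exist, or $\cR$ is almost-everywhere hard.
\end{enumerate}
\end{thm}
\begin{proof}
By decreasing $\delta$ slightly we may assume it is rational. Let $\theta=\delta$ and $\gamma=1-2\delta<\delta$. By \eqref{eq:density}, $\theta\leq\mu_n\leq\theta+\gamma$ for all large $n$. Take $\cR=\Shift_\theta$, which is in $\TFNP$ by Lemma~\ref{lem:total}.

If $\cR$ is not hard, then for some $A$ and $p$ the set $I$ of Lemma~\ref{lem:main} contains all large $n$, and Lemma~\ref{lem:yao} gives a OWF. If $\cR$ is not almost-everywhere hard, then for some $A$ and $p$ the set $I$ is infinite, and Lemma~\ref{lem:yao} gives an ioOWF.
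\end{proof}

\subsection{Variations}\label{sec:var}

The condition $\delta>1/3$ serves only to limit how much $\mu_n$ oscillates. Theorem~\ref{thm:main} holds for any $\delta>0$ if $\mu^+-\mu^-<\delta$, where $\mu^+=\limsup\mu_n$ and $\mu^-=\liminf\mu_n$. To see this, run the same proof with a rational $\theta\in(\mu^+-\delta,\mu^-)$ and any $\gamma\in(\mu^+-\theta,\delta)$. In particular, the theorem holds for every $\delta>0$ when $\mu_n$ converges, as it does for balanced languages.

Theorems 6.4 and 6.5 of \cite{PV20} state the two dichotomies of Theorem~\ref{thm:main} for all $\delta>0$, with no condition on $\mu_n$. Their proofs start from the following statement, which is derived there (Lemmas 2.1 and 2.2) from \cite{IL90,BCGL92,Tre05}:
\begin{quote}
(Amp)\quad If some distributional $\NP$ problem is $\delta$-aeHOA for some $\delta>0$, then some distributional $\NP$ problem is $\frac38$-aeHOA.
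\end{quote}
Since $3/8>1/3$, (Amp) and Theorem~\ref{thm:main} immediately give both theorems as stated. For $\delta\leq1/3$ and oscillating $\mu_n$, our derivation thus depends on (Amp) just as the original does, and we have no proof that avoids it.

We isolate (Amp) because Trevisan's theorem \cite{Tre05} concerns infinitely-often hardness. The almost-everywhere form is justified in \cite{PV20} by a remark on the input lengths used in the reduction. Appendix~\ref{app} shows that no relativizing argument, and hence no black-box reduction, can prove that form. None of our numbered results uses (Amp).

\appendix
\section{Almost-Everywhere Amplification Does Not Relativize}\label{app}

This appendix supports the comment in Section~\ref{sec:var} and is not needed for the proofs above. The use of hidden random witnesses follows \cite{Wee06}.

\begin{prop}
There is an oracle relative to which (i) some distributional $\NP$ problem is $\delta$-aeHOA for every $\delta<1/3$, and (ii) no distributional $\NP$ problem is $\delta$-aeHOA for any $\delta>1/3$.
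\end{prop}

\begin{proof}
\emph{The oracle.} Give each string $x$ a color $c(x)\in\{0,1,2\}$ and a key $w(x)\in\bit^{|x|}$, all uniform and independent. List the pairs $(M_j,\cD_j)$ of a clocked nondeterministic oracle machine and a clocked oracle sampler, each pair infinitely often. Arrange that $\cD_j(1^n)$ and any path of $M_j$ on its output together take at most $n^{e_j}$ steps for $n\geq2$, where $1\leq e_j\leq j$ and $e_j$ depends only on the pair. Set
\[a_1=100,\qquad n_j=2^{\lfloor\sqrt{a_j}\rfloor},\qquad a_{j+1}=n_j^{e_j}+1,\qquad I_j=[a_j,a_{j+1}).\]
At parameter $n_j$, the $j$th pair makes $2^{o(a_j)}$ queries, all shorter than $a_{j+1}$.

Stage $j$ declares $I_j$ \emph{low} or \emph{high}. For $|x|\in I_j$, the oracle accepts $(x,w(x))$ if $c(x)=1$, or if $c(x)=2$ and $I_j$ is high. Let $O_j$ be the oracle built in the earlier stages, extended with $I_j$ low. Let $p_j$ be the probability, relative to $O_j$, that $M_j$ accepts $x\leftarrow\cD_j(1^{n_j})$. If $p_j\leq1/3$, declare $I_j$ low. Otherwise declare it high, and also accept the query $(\mathsf{hint},x,1^{a_{j+1}})$ for every $x$ that, relative to $O_j$, is a possible output of $\cD_j(1^{n_j})$ and is accepted by $M_j$. All other queries are rejected. We show that (i) and (ii) hold almost surely.

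\medskip\noindent\emph{Proof of (ii).} Consider the $j$th pair at parameter $n_j$. If $I_j$ is low, the answer ``no'' errs with probability at most $1/3$.

Suppose $I_j$ is high. For each choice of coins, consider the run of $\cD_j$ relative to $O_j$, followed by the first accepting path of $M_j$ if there is one. These runs are independent of the keys of the color-$2$ strings with length in $I_j$. So the expected fraction of coins for which they query $(y,w(y))$ for such a string $y$ is at most $2^{o(a_j)-a_j}$. By Markov's inequality and Borel--Cantelli, this fraction is almost surely $o(1)$ as $j\to\infty$.

On all other coins, the sampler outputs the same $x$ under the final oracle, and a positive hint is correct. Let $p_j'$ be the acceptance probability under the final oracle. Following the hint errs with probability at most $p_j'-p_j+o(1)$, and the answer ``yes'' errs with probability $1-p_j'$. These sum to at most $2/3+o(1)$. Hence, for every pair, one of three polynomial-time algorithms (``no'', ``yes'', or querying $(\mathsf{hint},x,1^{n^{e_j}+1})$) has error at most $1/3+o(1)$ on infinitely many $n$.

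\medskip\noindent\emph{Proof of (i).} Let $L$ be the set of $x$ for which some $(x,w)$ is accepted, with the uniform distribution on $\bit^n$. Fix a $\PPT$ $B$ and a large $n\in I_j$. Since $a_{j+2}>2^{\lfloor\sqrt n\rfloor}$, $B$ cannot reach the hints of stage $j+1$ or anything from later stages. By a union bound, it suffices to analyze each of the four ways of declaring $I_j$ and $I_{j+1}$, fixed in advance.

Call color $1$ \emph{secret} if $I_j$ is low, and color $2$ secret if it is high. Let $X$ be the set of $n$-bit strings whose color is $0$ or secret. Condition on $X$ and on all colors and keys outside $X$. This determines every answer available to $B$, including the hints, except for queries $(x,w)$ with $x\in X$. The bits $L(x)$ for $x\in X$ remain independent fair coins.

Let $B'$ run $B$ and reject the undetermined queries. Then $B'$ is independent of the colors and keys in $X$. By Hoeffding's inequality, except with probability $e^{-\Omega(2^n/n^2)}$, we have $|X|\geq(\frac23-\frac1n)2^n$ and $B'$ errs with probability at least $\frac13-O(\frac1n)$. The two algorithms agree unless $B'$ queries $(x,w(x))$ for some $x\in X$. The probability of such a query has expectation at most $\poly(n)2^{-n}$, so it is at most $1/n$ except with probability $\poly(n)2^{-n}$. These exceptional probabilities are summable in $n$. By Borel--Cantelli, almost surely each of the countably many $B$ errs with probability at least $\frac13-O(\frac1n)$ for all large $n$.
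\end{proof}

\end{document}
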